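\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand\CC{{\mathbb C}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\OOO{{\mathcal O}}
\newcommand\AAA{{\mathcal A}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\newcommand\id{{\rm id}}
\newcommand\bangle[1]{\langle #1 \rangle}

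\begin{document}
\title{On the existence of the anticanonical complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For varieties with torus action, the anticanonical complex takes over
the role of the toric Fano polytope.
We give a short proof of the theorem of Hische and Wrobel which provides
this complex in higher complexity and characterizes log terminal,
canonical and terminal singularities by means of it.
The proof works with one logarithmic volume form per cone and requires
no comparison of divisor class groups or Picard groups.
\end{abstract}

\maketitle

\section{Introduction}

This article is devoted to a short proof of the existence theorem for
anticanonical complexes.
The prototype of such a complex is the polytope spanned by the primitive
ray generators of a toric Fano variety.
It is cut out by an inequality $\ell \le 1$, where $\ell$ is piecewise
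linear and its value at a primitive lattice vector is one plus the
discrepancy of the associated toric divisor.
For this reason, the lattice points of the polytope determine the
singularity type; see~\cite{Re} and~\cite[Sec.~4]{Am}.

For Fano varieties $X$ with a torus action of complexity one, Bechtold,
Hausen, Huggenberger and Nicolussi~\cite{BHHN} found a substitute for the
polytope: the \emph{anticanonical complex}, which lives on the tropical
variety of $X$.
Hische and Wrobel~\cite{HW} reached higher complexity by imposing a
condition on a quotient.
They embed $X$ via its Cox ring into a toric variety $Z$ such that the
acting torus $\TT$ becomes a subtorus of the torus of $Z$.
Dividing by $\TT$ gives an \emph{explicit maximal orbit quotient}
$$
\xymatrix{
X \ar[r] \ar@{-->}[d] & Z \ar@{-->}[d]
\\
Y \ar[r] & Z_Y,
}
$$
see Construction~\ref{constr:quot}.
The condition says that, after a modification prescribed by $\trop(Y)$,
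toric projections identify the affine pieces of $Y$ with open subsets of
toric varieties; see Definition~\ref{def:chart}.

\begin{theorem}[{\cite[Thm.~1.1]{HW}}]
\label{thm:main}
Consider a $\QQ$-Gorenstein Mori dream space $X \subseteq Z$ with torus
action and an explicit maximal orbit quotient $X \dashrightarrow Y$.
If $Y$ is complete and has a semi-locally toric weakly tropical
resolution, then $X$ has an anticanonical complex $\AAA$. Moreover,
\begin{enumerate}
\item
$X$ is log terminal exactly when $\AAA$ is bounded,
\item
$X$ is canonical exactly when the relative interior of $\AAA$ contains no
lattice point besides $0$,
\item
$X$ is terminal exactly when $\AAA$ contains no lattice points besides $0$
and the primitive ray generators of the fan of $Z$.
\end{enumerate}
\end{theorem}

The proof in~\cite{HW} computes discrepancies in the ambient toric
varieties and therefore has to extend canonical divisors to them.
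This is done by means of \emph{toric canonical families}.
Their construction uses $\Pic(Z) \cong \Pic(X)$ and requires showing that
the isomorphism $\Cl(Z) \cong \Cl(X)$ survives the weakly tropical
resolution, all further subdivisions and the passage to toric open
subsets; see~\cite[3.7--3.16 and Rem.~4.1]{HW}.
The later articles~\cite{HW2,IRW} apply these results, and~\cite{HMW}
treats a different class, the non-degenerate toric complete
intersections. We know of no other proof of Theorem~\ref{thm:main}.

Our proof avoids the extension problem.
Each chart of the modified $X$ is open in an affine toric variety and
inherits the invariant volume form $\omega$ of its torus.
We take the divisor of this very form as canonical divisor of $X$.
Its pullback to the chart is $\QQ$-Cartier and avoids the torus, which
forces it to be the divisor of a rational character.
This yields a piecewise linear function $\ell$ with
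$$
a_E + 1 \ \ge \ \ell(v(E))
$$
for \emph{every} prime divisor $E$ over $X$, where $a_E$ is the
discrepancy and the lattice vector $v(E)$ records the orders of the
characters along $E$.
Equality holds for the divisors given by rays.
Both the complex $\AAA = \{\ell \le 1\}$ and the three criteria follow
directly.
As a by-product, Proposition~\ref{prop:complex} removes two hypotheses
from the general existence result~\cite[Prop.~3.6]{HW}: the isomorphism of
class groups and the existence of a $\QQ$-Cartier divisor on $Z$
restricting to a canonical one.

Let us indicate the origin of the ideas.
The setting is that of~\cite{HW}.
Lemma~\ref{lem:pullback} uses the base change argument
of~\cite[Lemma~2.9 and Thm.~4.5]{HW}, arranged so that it is needed only
once and without auxiliary refinements.
Computing discrepancies with the invariant volume form is classical in
toric geometry~\cite{Re}, and Liendo and S\"u{\ss}~\cite{LS} study
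singularities with torus action via toroidal models.
The displayed inequality is modelled on the behaviour of log
discrepancies and weight functions under retraction to a
skeleton~\cite{JM,MN}.
None of these results is used below; the general facts we rely on are
stated in Remark~\ref{rem:facts}.

\tableofcontents

\section{Toric charts and ambient resolutions}
\label{sec:charts}

In this section we provide the birational models entering the definition
of the anticanonical complex, see Proposition~\ref{prop:models}.

We begin with the notation.
Varieties are irreducible and defined over $\CC$; cones are rational,
convex and polyhedral.
Let $Z$ be a toric variety with torus $T$, given by a fan $\Sigma$ in a
lattice $N$ with dual lattice $M$, and let $X \subseteq Z$ be a closed
subvariety meeting~$T$.
For any pointed cone $\gamma \subseteq N_\QQ$, not necessarily in
$\Sigma$, we write $Z_\gamma$ for its affine toric variety and $X_\gamma$
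for the closure of $X \cap T$ in $Z_\gamma$.
Likewise, fans $\Sigma', \Sigma''$ in $N$ give toric varieties $Z', Z''$
and closures $X', X''$ of $X \cap T$.
The primitive generator of a ray $\varrho$ is denoted by $v_\varrho$.

Let $Z_0 \subseteq Z$ be the open subset given by the fan $\Sigma_0$ of
all cones of $\Sigma$ of dimension at most one, and set
$X_0 := X \cap Z_0$.
One calls $X \subseteq Z$ \emph{adapted} if $X$ is normal,
$X \setminus X_0$ has codimension at least two in $X$, and each toric prime
divisor of $Z_0$ pulls back to a prime divisor of $X_0$.

\begin{construction}
The \emph{tropical variety} $\trop(X)$ consists of the $v \in N_\QQ$ such
that, for each nonzero Laurent polynomial $\sum c_u \chi^u$ vanishing on
$X \cap T$, the minimum of the $\bangle{u,v}$ with $c_u \ne 0$ is attained
at least twice.
Choose a quasifan, that is, a fan of possibly non-pointed cones, with
support $\trop(X)$.
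Intersecting its cones with those of $\Sigma$ gives a fan $\Sigma'$ with
$$
|\Sigma'| \ = \ |\Sigma| \cap \trop(X).
$$
The morphism $Z' \to Z$ is called a \emph{weakly tropical resolution}
of $X$.
\end{construction}

\begin{definition}
\label{def:chart}
Let $\gamma \subseteq \trop(X)$ be a pointed cone.
A splitting $N = N_1 \oplus N_2$ with $\gamma \subseteq (N_1)_\QQ$ yields
$$
T \ = \ T_1 \times T_2,
\qquad\qquad
Z_\gamma \ = \ U_\gamma \times T_2,
$$
where $U_\gamma$ is the toric variety of $\gamma$ in $N_1$.
We call $\gamma$ a \emph{chart cone} for $X$ if, for some such splitting,
the first projection restricts to an open embedding
$X_\gamma \to U_\gamma$.
A weakly tropical resolution is \emph{semi-locally toric} if the maximal
cones of $\Sigma'$ are chart cones.
\end{definition}

In~\cite[Def.~2.3]{HW}, the space $(N_1)_\QQ$ is moreover required to be
spanned by a maximal cone of $\trop(X)$. We will not need this.

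\begin{proposition}
\label{prop:models}
Let $Z' \to Z$ be a semi-locally toric weakly tropical resolution of $X$
and $\Sigma''$ any subdivision of $\Sigma'$, possibly the trivial one.
Then $X'' \subseteq Z''$ is adapted and the birational morphisms
$X'' \to X' \to X$ are proper.
If $\Sigma''$ is regular, then $X''$ is smooth.
\end{proposition}

\begin{remark}
\label{rem:facts}
We use the following standard facts.
\begin{enumerate}
\item
Tevelev's criterion: $X_\gamma$ meets the closed orbit of $Z_\gamma$ if and
only if the relative interior of $\gamma$ meets $\trop(X)$.
Moreover, $X$ is complete if and only if $\trop(X) \subseteq |\Sigma|$.
See~\cite{Te} and~\cite[Thm.~6.3.4, Prop.~6.4.7]{MS}.
\item
Proper birational toric morphisms correspond to subdivisions of fans,
every fan has a regular subdivision, and every invariant Cartier divisor
on an affine toric variety is the divisor of a character.
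See~\cite[Thm.~3.4.11, Thm.~11.1.9, Prop.~4.2.2]{CLS}.
\item
The valuative criterion: a birational morphism $X' \to X$ of varieties is
proper if each discrete valuation of $\CC(X)$ with a centre on $X$ has a
centre on~$X'$. See~\cite[Cor.~7.3.10]{EGA}.
\end{enumerate}
\end{remark}

The first lemma takes care of quotients and subdivisions at the same time.

\begin{lemma}
\label{lem:pullback}
Let $P \colon N \to \bar N$ be a surjection of lattices and
$\pi \colon T \to \bar T$ the associated homomorphism of tori.
Let $Y$ be a closed subvariety of a toric variety with torus $\bar T$ such
that $X \cap T = \pi^{-1}(Y \cap \bar T)$.
Then $\trop(X) = P^{-1}(\trop(Y))$, and if $\delta$ is a chart cone
for~$Y$, then every pointed cone $\gamma \subseteq P^{-1}(\delta)$ is a
chart cone for~$X$.
In particular, every cone contained in a chart cone is a chart cone, with
the same splitting.
\end{lemma}

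\begin{proof}
The ideal of $X \cap T$ consists of the sums $\sum \chi^w \pi^*f_w$, where
the $f_w$ vanish on $Y \cap \bar T$ and the $w \in M$ are pairwise
incongruent modulo characters of $\bar T$.
Different summands share no monomial, which gives the first claim.

Let $\bar N = \bar N_1 \oplus \bar N_2$ be the splitting for $\delta$.
Set $N_1 := P^{-1}(\bar N_1)$ and lift $\bar N_2$ isomorphically to a
sublattice $N_2 \subseteq N$.
Then $N = N_1 \oplus N_2$, and $\pi$ extends to a toric morphism
$$
q \times \id \colon \
U_\gamma \times T_2 \ \to \ U_\delta \times T_2 .
$$
By assumption, $Y_\delta$ is the graph of a morphism $g \colon W \to T_2$
with $W \subseteq U_\delta$ open.
Its inverse image is the graph of $g \circ q$ over the open set
$q^{-1}(W) \subseteq U_\gamma$.
Thus, the latter graph is closed in $Z_\gamma$, is irreducible and meets
$T$ in $X \cap T$. So it equals $X_\gamma$, and $\gamma$ is a chart cone.
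For the last claim, take $P = \id$.
\end{proof}

To a discrete valuation $\nu \colon \CC(X)^* \to \ZZ$, we assign the vector
$v(\nu) \in N$ defined by $\bangle{u,v(\nu)} = \nu(\chi^u)$ for $u \in M$.
For a prime divisor $E$ on a normal birational model of $X$, we write
$v(E) := v(\ord_E)$.

\begin{lemma}
\label{lem:centre}
We always have $v(\nu) \in \trop(X)$. Moreover, $\nu$ has a centre on
$X_\gamma$ if and only if $v(\nu) \in \gamma$.
\end{lemma}

\begin{proof}
In a vanishing sum $\sum c_u\chi^u$, the least valuation of a term occurs
at least twice.
For the second claim, $\nu$ has a centre on the affine variety $X_\gamma$
if and only if it is nonnegative on $\OOO(X_\gamma)$, and this ring is
spanned by the $\chi^u$ with $u \in \gamma^\vee \cap M$.
\end{proof}

\begin{remark}
\label{rem:chart}
For a chart cone $\gamma$, we regard $X_\gamma$ as an open subset of
$U_\gamma$.
\begin{enumerate}
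\item
The variety $X_\gamma$ is normal, and it is smooth if $\gamma$ is regular.
The orbits of $Z_\gamma$ are the products of the orbits of $U_\gamma$ with
$T_2$. By Tevelev's criterion, applied to the faces of $\gamma$, each of
them meets $X_\gamma$.
Hence an orbit of codimension $k$ cuts out a nonempty subset of
codimension $k$ in $X_\gamma$, and $X \cap T = X_\gamma \cap T_1$.
\item
Let $\varrho \subseteq \gamma$ be any ray. Extend $v_\varrho$ to a basis of
$N_1$ and let $x_1, \ldots, x_n$ be the dual characters.
By Lemma~\ref{lem:pullback} and~(i), the variety $X_\varrho$ is open in
$U_\varrho = \CC \times (\CC^*)^{n-1}$ and meets $\{x_1 = 0\}$.
So the toric prime divisor $\ddiv(x_1)$ of $Z_\varrho$ pulls back to a
prime divisor $E_\varrho$ on $X_\varrho$.
On $Z_\varrho$, each $\chi^u$ is a unit times
$x_1^{\bangle{u,v_\varrho}}$, whence $v(E_\varrho) = v_\varrho$.
\end{enumerate}
\end{remark}

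\begin{proof}[Proof of Proposition~\ref{prop:models}]
By Lemma~\ref{lem:pullback}, all cones of $\Sigma''$ are chart cones.
Thus Remark~\ref{rem:chart} gives the claims on adaptedness and smoothness.
The morphism $X'' \to X'$ is proper because $Z'' \to Z'$ is.
If $\nu$ has a centre on $X$, then Lemma~\ref{lem:centre} shows
$v(\nu) \in |\Sigma| \cap \trop(X) = |\Sigma'|$ and hence that $\nu$ has a
centre on $X'$. So $X' \to X$ is proper.
\end{proof}

\section{Anticanonical complexes via volume forms}
\label{sec:complex}

Here we construct the anticanonical complex and derive the singularity
criteria. Throughout the section, $X \subseteq Z$ is adapted and $X$ is
$\QQ$-Gorenstein of dimension $n$.

A \emph{prime divisor over $X$} is a prime divisor $E$ on a normal variety
$\tilde X$ with a proper birational morphism $f \colon \tilde X \to X$.
It is \emph{exceptional} if $f(E)$ has codimension at least two.
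Its \emph{discrepancy} is
\begin{equation}
\label{eq:discr}
a_E \ = \ \ord_E(\omega) - \ord_E(f^* \ddiv_X(\omega)),
\end{equation}
where $\omega$ is any nonzero rational $n$-form; this number depends only
on the valuation $\ord_E$.
The variety $X$ is \emph{log terminal}, \emph{canonical} or
\emph{terminal} if all exceptional $E$ satisfy $a_E > -1$, $a_E \ge 0$ or
$a_E > 0$, respectively.

\begin{definition}[{\cite[Def.~3.1 and~3.4]{HW}}]
\label{def:complex}
Let $Z' \to Z$ be a weakly tropical resolution of $X$.
Suppose that for all subdivisions $\Sigma''$ of $\Sigma'$, including the
trivial one, $X'' \subseteq Z''$ is adapted and the morphisms
$X'' \to X' \to X$ are proper, and that some $X''$ is smooth.
Each ray $\varrho \subseteq |\Sigma'|$ occurs in some $\Sigma''$; let
$a_\varrho$ be the discrepancy of the pullback of its toric divisor
to $X''$. If the set
$$
\AAA
\ := \
\{0\} \cup
\{ t v_\varrho; \ \varrho \subseteq |\Sigma'| \text{ a ray}, \
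t \in \QQ_{\ge 0}, \ t(a_\varrho+1) \le 1 \}
$$
is the support of a polyhedral complex, then it is called the
\emph{anticanonical complex} of $X \subseteq Z$.
Its \emph{relative interior} is its interior in $|\Sigma'|$; note that
$|\Sigma'| = \trop(X)$ for complete~$X$.
\end{definition}

\begin{proposition}
\label{prop:complex}
Let $X \subseteq Z$ be adapted and $X$ be $\QQ$-Gorenstein.
If $X$ has a semi-locally toric weakly tropical resolution $Z' \to Z$, then
it has an anticanonical complex $\AAA$, and assertions {\rm (i)--(iii)} of
Theorem~\ref{thm:main} hold.
\end{proposition}

The key to the proposition is the following lemma.

\begin{lemma}
\label{lem:key}
In the setting of Proposition~\ref{prop:complex}, there is a function
$\ell \colon |\Sigma'| \to \QQ$, linear on each cone of $\Sigma'$, such
that all prime divisors $E$ over $X$ and all rays
$\varrho \subseteq |\Sigma'|$ satisfy
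$$
a_E + 1 \ \ge \ \ell(v(E)),
\qquad\qquad
a_\varrho + 1 \ = \ \ell(v_\varrho).
$$
\end{lemma}

\begin{proof}
Fix $\gamma \in \Sigma'$. We have the open subset
$X_\gamma \subseteq U_\gamma$ and the morphism
$\varphi \colon X_\gamma \to X$, which is the identity on $X \cap T$.
For a basis $x_1, \ldots, x_n$ of the characters of $T_1$, set
$$
\omega \ := \ \frac{dx_1}{x_1} \wedge \ldots \wedge \frac{dx_n}{x_n},
\qquad\qquad
K \ := \ \ddiv_X(\omega).
$$
Up to sign, $\omega$ does not depend on the basis.
It has neither zeros nor poles on the open subset $X \cap T$ of $T_1$.
Hence the $\QQ$-Cartier divisor $\varphi^*K$ is supported in
$X_\gamma \setminus T_1$, and so it is the restriction of a
$T_1$-invariant $\QQ$-divisor $D$ on $U_\gamma$.
A multiple of $D$ is Cartier on $X_\gamma$ and, by invariance, on all
translates $t \cdot X_\gamma$, where $t \in T_1$.
These cover $U_\gamma$, because $X_\gamma$ meets every orbit.
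Thus $D = -\ddiv(\chi^{u_\gamma})$ with some $u_\gamma \in M_\QQ$, see
Remark~\ref{rem:facts}~(ii).

Let $E \subseteq \tilde X$ be a prime divisor over $X$ with
$v(E) \in \gamma$.
By Lemma~\ref{lem:centre}, it has a centre on $X_\gamma$. This means that
$\tilde X \to X$ factors through $\varphi$ near the generic point of~$E$.
Hence~\eqref{eq:discr} becomes
\begin{equation}
\label{eq:key}
a_E \ = \ \ord_E(\omega) + \bangle{u_\gamma, v(E)}.
\end{equation}
At the generic point of $E$, write $x_i = s^{k_i}\varepsilon_i$ with a local
equation $s$ of $E$ and units $\varepsilon_i$.
Then $dx_i/x_i = k_i \, ds/s + d\varepsilon_i/\varepsilon_i$, and
$ds \wedge ds = 0$ implies $\ord_E(\omega) \ge -1$.
For a ray $\varrho \subseteq \gamma$, the coordinates of
Remark~\ref{rem:chart}~(ii) show $\ord_{E_\varrho}(\omega) = -1$.
Therefore~\eqref{eq:key} gives
$$
a_E + 1 \ \ge \ \bangle{u_\gamma,v(E)},
\qquad\qquad
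a_\varrho + 1 \ = \ \bangle{u_\gamma,v_\varrho}.
$$
As $a_\varrho$ does not depend on $\gamma$, the linear forms $u_\gamma$
agree on the intersections of their cones and thus define a
function~$\ell$.
Finally, every prime divisor $E$ over $X$ has a centre on $X$, and so
$v(E)$ lies in some $\gamma \in \Sigma'$ by Lemma~\ref{lem:centre}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
The requirements of Definition~\ref{def:complex} on the $X''$ hold by
Proposition~\ref{prop:models}. Lemma~\ref{lem:key} yields
$$
\AAA \ = \ \{v \in |\Sigma'|; \ \ell(v) \le 1\}.
$$
The sets $A_\gamma := \AAA \cap \gamma$, where $\gamma \in \Sigma'$, are
polyhedra, and $A_\gamma \cap A_{\gamma'} = A_{\gamma \cap \gamma'}$ is a
face of both. So their faces form a polyhedral complex with support $\AAA$.
As $\ell$ is continuous and linear on rays, the relative interior of
$\AAA$ is $\{\ell < 1\}$.

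We turn to the criteria.
By adaptedness, $X$ meets the orbit of each ray $\varrho \in \Sigma$, so
$\varrho \subseteq |\Sigma'|$ by Tevelev's criterion.
Hence $X_0$ is smooth by Remark~\ref{rem:chart}.
Moreover, $\ell(v_\varrho) = 1$ for these rays, as $E_\varrho$ is a divisor
on the open subset $X_\varrho \subseteq X$. Set
$$
S \ := \ (N \cap |\Sigma'|) \setminus |\Sigma_0| .
$$
By Lemma~\ref{lem:centre}, a prime divisor $E$ over $X$ has a centre on
$X_0$ if and only if $v(E) \notin S$.
We claim that $X$ is log terminal, canonical or terminal if and only if
on $S$ we have $\ell > 0$, $\ell \ge 1$ or $\ell > 1$, respectively.

For ``only if'', write $v \in S$ as $v = kv_\varrho$ with an integer
$k \ge 1$.
Then $v(E_\varrho) = v_\varrho \in S$, so $E_\varrho$ maps into
$X \setminus X_0$ and is exceptional.
Now use $\ell(v) = k(a_\varrho+1)$.
For ``if'', let $E$ be exceptional.
If $v(E) \in S$, use $a_E + 1 \ge \ell(v(E))$.
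Otherwise, a general point of $E$ maps to the smooth variety $X_0$.
As $E$ is contracted, the Jacobian determinant vanishes there, which
means $a_E > 0$. This proves the claim.

The nonzero lattice points of $|\Sigma'|$ outside $S$ are the $kv_\varrho$
with $\varrho \in \Sigma$ and $k \ge 1$, and there $\ell$ takes the
value $k$.
So $\ell > 0$ on $S$ means $\ell > 0$ on $|\Sigma'| \setminus \{0\}$, that
is, the finitely many $A_\gamma$ are bounded.
Next, $\ell \ge 1$ on $S$ means that $0$ is the only lattice point of
$\{\ell < 1\}$.
Finally, $\ell > 1$ on $S$ means that $0$ and the $v_\varrho$ with
$\varrho \in \Sigma$ are the only lattice points of $\AAA$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We recall the setting of the theorem from~\cite[Constr.~4.3]{HW}, finish
the proof and illustrate it with an example.

\begin{construction}
\label{constr:quot}
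A Mori dream space $X$ with an effective action of a torus $\TT$ is
regarded as an \emph{explicit $\TT$-variety} $X \subseteq Z$ in the sense
of~\cite{HHW}.
Thus $\TT$ acts as a subtorus of $T$, and the embedding is given by
pairwise non-associated $\Cl(X)$-prime generators of the Cox ring.
These cut out pairwise distinct prime divisors on the normal variety $X$,
so that $X \subseteq Z$ is adapted; see also~\cite[Sec.~3.2.5]{ADHL}.

Let $\pi \colon T \to \bar T := T/\TT$ be the projection and
$P \colon N \to \bar N$ the corresponding surjection of lattices.
Take a fan $\Delta$ in $\bar N$ whose rays are the nonzero images of the
rays of $\Sigma$, and let $Y$ be the closure of $\pi(X \cap T)$ in the
toric variety $Z_Y$ of $\Delta$.
The induced map $X \dashrightarrow Y$ is an
\emph{explicit maximal orbit quotient}.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $X \cap T$ is closed and $\TT$-invariant in
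$T \cong \bar T \times \TT$, it equals $\pi^{-1}(Y \cap \bar T)$.
Let $\Delta'$ be the fan of a semi-locally toric weakly tropical resolution
of $Y$. Completeness of $Y$ gives $|\Delta'| = \trop(Y)$.
By Lemma~\ref{lem:pullback}, the cones $P^{-1}(\delta)$, where
$\delta \in \Delta'$, form a quasifan with support $\trop(X)$, and
$$
\Sigma'
\ = \
\{\sigma \cap P^{-1}(\delta); \ \sigma \in \Sigma, \ \delta \in \Delta'\}
$$
consists of chart cones for $X$.
Thus Proposition~\ref{prop:complex} applies.
\end{proof}

\begin{remark}
The quasifan structure on $\trop(X)$ is the one chosen
in~\cite[Rem.~4.6]{HW}; any refinement works as well and gives the same
set $\AAA$.
The Cox ring served only to provide an adapted equivariant embedding,
and $X$ need be neither complete nor $\QQ$-factorial.
\end{remark}

\begin{example}
For pairwise coprime $l_0,l_1,l_2 \ge 2$, consider the surface
$X \subseteq \CC^3$ defined by $h = z_0^{l_0} + z_1^{l_1} + z_2^{l_2}$, with
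the $\CC^*$-action of weights $w = (l_1l_2, l_0l_2, l_0l_1)$.
In the coordinates $y_i = z_i^{l_i}/z_0^{l_0}$, the quotient
$Y \subseteq \PP_2$ is the line $1 + y_1 + y_2 = 0$.
Over the ray $\delta$ through $(1,0)$, it is the graph $y_2 = -1-y_1$.
The maximal cone of $\Sigma'$ above $\delta$ is
$\gamma = \cone(w,(0,1,0))$.
Up to sign, its form $\omega$ is the residue of
$$
\frac{y_2}{1+y_1+y_2} \cdot
\frac{dz_0 \wedge dz_1 \wedge dz_2}{z_0z_1z_2}
\ = \
\frac{z_2^{l_2}}{z_0z_1z_2} \cdot
\frac{dz_0 \wedge dz_1 \wedge dz_2}{h}.
$$
The residue of the last factor generates the canonical sheaf of $X$.
So we can take $u_\gamma = (1,1,1-l_2)$, and by symmetry
$$
\ell(v_0,v_1,v_2)
\ = \
v_0 + v_1 + v_2 - \min(l_0v_0, \, l_1v_1, \, l_2v_2).
$$
For the exponents $(2,3,5)$, we find $\ell(w) = 1$. Then $\AAA$ consists of
three triangles sharing the edge from $0$ to $w$. As $\ell$ is integral on
lattice points, $X$ is canonical, and $w \in \AAA$ shows that it is not
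terminal.
For $(2,3,7)$, we find $\ell(w) = -1$, so $\AAA$ is unbounded and $X$ is
not log terminal.
\end{example}

\end{document}
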